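\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\ot}{\mathbb T}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\tl}{\vartriangleleft}
\newcommand{\Kriz}{K\v{r}\'{\i}\v{z}}
\newcommand{\DCA}{\mathbf{\Delta^1_2}\textbf{-}\mathbf{CA}+\mathbf{BI}}

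\title[From Friedman's gap condition to self-labelled trees]{From Friedman's gap condition\\ to self-labelled trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freund has obtained Friedman's gap condition with $n$ labels from $n$ Kruskal derivatives. We replace the number $n$ by an arbitrary normal WPO-dilator, so that the labels which govern the gap condition are built from the very trees that are being ordered. The trees in which each path has a least label are shown to form a normal WPO-dilator, and Freund's reconstruction extends to them. This subsumes the gap theorems of \Kriz, of Dershowitz and Tzameret, and of Freund. It is strictly stronger: a single instance is unprovable from $\Delta^1_2$-comprehension and bar induction.
\end{abstract}

\maketitle

\section{Introduction}

All our trees are finite and rooted, and an embedding of trees is an injection that preserves infima. Consider an embedding $f:s\to t$ between trees whose nodes have labels from a partial order~$Q$. The \emph{gap} of a node $v$ of $s$ is the path in~$t$ that starts just after the image of the parent of $v$ and ends with $f(v)$. If $v$ is the root, this path starts at the root of~$t$. We call $f$ a \emph{gap embedding} if, for each~$v$, all labels in the gap of $v$ are greater than or equal to the label of~$v$.

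An infinite sequence $t_0,t_1,\dots$ in a quasi order is bad if $t_i\not\leq t_j$ for all $i<j$. A quasi order without bad sequences is a well quasi order (wqo), or a well partial order (wpo) if it is antisymmetric. Kruskal's theorem~\cite{kruskal} says that unlabelled trees form a wpo. H.~Friedman proved that trees with labels from $\{0,\dots,n-1\}$ form a wpo under gap embeddings, even if labels must be preserved, and that $\mathbf{\Pi^1_1}\textbf{-}\mathbf{CA_0}$ cannot prove this for all~$n$ (see~\cite{simpson85}). I.~\Kriz~\cite{kriz} showed that gap embeddings yield a wpo whenever $Q$ is a well order.

A.~Freund~\cite{freund-gap} has explained Friedman's theorem in terms of normal WPO-dilators. These are uniform transformations of well partial orders, such as the map from $X$ to the order $M(X)$ of finite multisets. Each normal WPO-dilator $W$ has a Kruskal derivative $\T W$, which is again a normal WPO-dilator. Write $\ot_n(X)$ for Friedman's trees with $n$ labels and additional leaves from~$X$. The main result of~\cite{freund-gap} is the reconstruction
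\begin{equation}\label{eq:freund}
\ot_{n+1}\cong\ot_n\circ\T(M\circ\ot_n),
\end{equation}
which entails that each $\ot_n$ is a normal WPO-dilator. Freund~\cite{freund-kf} later proved a uniform version of \Kriz's theorem, with any normal WPO-dilator at the place of~$M$. He showed that this version, for all ordinals, is equivalent to $\Pi^1_1$-transfinite recursion.

In all these results, the order on the labels is given in advance. The present paper shows that labels and trees can be generated together. For a first example, consider the terms that are built from a constant $0$ by forming $a\star[t_1,\dots,t_n]$, where both the label $a$ and the arguments $t_i$ are terms. We let $0$ be the least term. For $s=a\star\sigma$ and $t=b\star\tau$ we put
\begin{equation}\label{eq:example}
s\leq t\quad\Leftrightarrow\quad a\leq b\ \text{ and }\ (\,\sigma\leq\tau\text{ or }s\leq b\text{ or }s\leq r\text{ for some $r\in\tau$}\,),
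\end{equation}
where $\sigma\leq\tau$ refers to the induced order on multisets. This is the usual recursive form of the gap condition, except that the labels are compared in the order that is being defined. Call a term \emph{grounded} if every path of immediate subterms within it has a least label. We will see that the grounded terms form a wpo.

In general, we consider two normal dilators $W$ and $V$ with a natural order preserving map $q:W\Rightarrow V$, which we call a grading. The dilator $W$ describes how a term is composed of its immediate subterms, and $q$ extracts its label. The grounded terms with leaves from $X$ form a partial order $\G_q(X)$. For $V=1$ one gets the Kruskal derivative of $W$, while $\ot_n$ and \Kriz's trees arise when $V$ is a constant well order. Our results are the following:
\begin{enumerate}
\item If $W$ and $V$ are any normal WPO-dilators, then $\G_q$ is a normal WPO-dilator as well (Theorem~\ref{thm:main}).
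\item The reconstruction~\eqref{eq:freund} holds with any $\G_q$ at the place of $\ot_n$, and with any partial order of new labels (Theorem~\ref{thm:reconstruction}).
\item The restriction to grounded terms cannot be dropped (Proposition~\ref{prop:sharp}). For arbitrary trees with labels in $Q$, one can instead ask that \Kriz's theorem holds simultaneously for all linear extensions of~$Q$. This is the case precisely if $Q$ is a wpo that does not contain Rado's order (Theorem~\ref{thm:rado}).
\item For the projection $q:\ot_4\times\ot_4\Rightarrow\ot_4$, the theory $\DCA$ does not prove that the primitive recursive order $\G_q(\emptyset)$ is a wpo (Theorem~\ref{thm:independence}).
\end{enumerate}
The theory in~(4) proves $\Pi^1_1$-transfinite recursion (see~\cite[Chapter~VII]{simpson09}). It thus proves Freund's uniform version of \Kriz's theorem, but not~(1). We do not determine the exact strength of~(1), which we prove in $\mathbf{ZFC}$.

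Let us indicate what we take from earlier work. PO-dilators and their Kruskal fixed points are due to Freund, M.~Rathjen and A.~Weiermann~\cite{frw}, with a precursor in the work of R.~Hasegawa~\cite{hasegawa}. Sections~\ref{sect:fixed-points} and~\ref{sect:reconstruction} follow the pattern of~\cite{freund-gap}. The proof of~(1) iterates the minimal bad sequence argument of C.~Nash-Williams~\cite{nash-williams} along~$\omega_1$. The idea of such an iteration is \Kriz's. We organize it around a growing set of labels, so that the labels need not be well-founded at the outset. Another gap theorem for ordinal labels is due to L.~Gordeev~\cite{gordeev}. The closest result on non-linear labels is by N.~Dershowitz and I.~Tzameret~\cite{dt}. They admit labels from a fixed wqo, provided that each branch splits into a bounded number of segments with comparable labels. Corollary~\ref{cor:dt} extends their theorem, which would also suffice for the positive half of Theorem~\ref{thm:rado}. In~(4) we use Friedman's method~\cite{simpson85} of mapping ordinal notations to trees. The new difficulty is to turn a linear order of labels into one that is partial but grounded.

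\section{Graded Kruskal fixed points}\label{sect:fixed-points}

This section introduces gradings and constructs the orders $\G_q(X)$. We only need the action of a dilator on embeddings. Accordingly, our definition is more liberal than the one in~\cite{freund-gap}, where quasi embeddings are considered as well.

\begin{definition}
A \emph{dilator} is a functor $W$ on the category of partial orders and embeddings, together with a natural family of maps $\supp$ from $W(X)$ to the finite subsets of~$X$. For each embedding $f:X\to Y$, the range of $W(f)$ must consist of all $\sigma\in W(Y)$ for which $\supp(\sigma)$ lies in the range of~$f$. We call $W$ \emph{normal} if $\sigma\leq\tau$ entails that each element of $\supp(\sigma)$ is less than or equal to some element of $\supp(\tau)$. We call it a \emph{WPO-dilator} if $W(X)$ is a wpo for each wpo~$X$.
\end{definition}

For a suborder $A\subseteq X$ we identify $W(A)$ with $\{\sigma\in W(X)\,|\,\supp(\sigma)\subseteq A\}$. Each partial order yields a constant normal dilator with empty supports. Normal dilators are closed under products, composition and disjoint unions $U\sqcup W$ with incomparable summands. The same holds for normal WPO-dilators. In $M(X)$ we have $[x_1,\dots,x_m]\leq[y_1,\dots,y_n]$ if there is an injection $g$ with $x_i\leq y_{g(i)}$ for all~$i$.

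\begin{definition}
A \emph{grading} is a natural transformation $q:W\Rightarrow V$ between normal dilators such that all maps $q:W(X)\to V(X)$ are order preserving.
\end{definition}

By naturality we have $\supp(q(\sigma))\subseteq\supp(\sigma)$. In the next definition, one should read $s\preceq t$ as saying that the label of $s$ is at most the label of~$t$.

\begin{definition}
A \emph{fixed point} of $q:W\Rightarrow V$ over a partial order $X$ consists of a partial order $(Z,\leq)$, a binary relation $\preceq$ on $Z$, and a bijection $X\sqcup W(Z)\to Z$. We write the latter as $x\mapsto\overline x$ and $\sigma\mapsto\kappa\sigma$. The elements of $Z$ are called terms, and those of the form $\overline x$ are called leaves. The \emph{children} of a term are given by $\ch(\overline x)=\emptyset$ and $\ch(\kappa\sigma)=\supp(\sigma)$. We require the following:
\begin{enumerate}[label=(F\arabic*)]
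\item There is a height function $h:Z\to\mathbb N$ with $h(r)<h(t)$ for $r\in\ch(t)$.
\item If $s$ is a leaf, we have $s\preceq t$ for all $t$. We never have $\kappa\sigma\preceq\overline y$. Furthermore,
\[
\kappa\sigma\preceq\kappa\tau\quad\Leftrightarrow\quad q(\sigma)\leq q(\tau)\text{ or }\kappa\sigma\preceq r\text{ for some $r\in\supp(q(\tau))$}.
\]
\item We have $s\leq t$ precisely if one of these clauses applies:
\begin{enumerate}[label=(\alph*)]
\item $s=\overline x$ and $t=\overline y$ with $x\leq y$ in $X$,
\item $s=\kappa\sigma$ and $t=\kappa\tau$ with $\sigma\leq\tau$ in $W(Z)$,
\item $s\preceq t$ and $s\leq r$ for some $r\in\ch(t)$.
\end{enumerate}
\end{enumerate}
\end{definition}

As for Kruskal fixed points, existence depends on normality.

\begin{proposition}\label{prop:existence}
Each grading has a fixed point over each partial order, in which $\preceq$ is a quasi order that contains~$\leq$.
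\end{proposition}
\begin{proof}
We build orders $Z_0=\emptyset$ and $Z_{k+1}=X\sqcup W(Z_k)$. Assume inductively that $Z_k$ is a partial order with a quasi order $\preceq$ that contains $\leq$. Assume also that each earlier $Z_j$ is a downward closed suborder of $Z_k$, on which the two versions of $\preceq$ agree. Then $Z_k$ is a subset of $Z_{k+1}$. Let $h(t)$ be the least $j$ with $t\in Z_{j+1}$. On $Z_{k+1}$ we define $\preceq$ by (F2), using recursion on the height of the right side. We then define $\leq$ by~(F3). Here the inequality $s\leq r$ in~(c) means that $s$ lies in $Z_k$ and is below~$r$ in that order.

Both relations are reflexive, and $\leq$ is contained in $\preceq$ since $q$ preserves the order. They extend the given relations on $Z_k$, because $W$ and $V$ preserve embeddings and $Z_{k-1}$ is downward closed in~$Z_k$. Next, $s\leq t\in Z_k$ entails $s\in Z_k$. This is clear in cases~(a) and~(c). In case~(b), normality shows that the children of $s$ lie in~$Z_{k-1}$. It follows that $s\leq t$ entails $h(s)\leq h(t)$, with strict inequality in case~(c). Thus $\leq$ is antisymmetric.

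We show that $r\preceq s\preceq t$ entails $r\preceq t$, by induction on~$h(t)$. We may assume $r=\kappa\rho$, $s=\kappa\sigma$ and $t=\kappa\tau$. If $s\preceq t'\in\supp(q(\tau))$, we inductively get $r\preceq t'$ and hence $r\preceq t$. So assume $q(\sigma)\leq q(\tau)$. The case of $q(\rho)\leq q(\sigma)$ is clear. In the remaining case we have $r\preceq s'\in\supp(q(\sigma))$. As $V$ is normal, we find $t'\in\supp(q(\tau))$ with $s'\leq t'$ and hence $s'\preceq t'$. Again we get $r\preceq t'$ and $r\preceq t$.

Finally, assume $r\leq s\leq t$, so that we have $r\preceq t$. If $s\leq t$ holds by~(c), via $t'\in\ch(t)$, then $r$ and $s$ lie in $Z_k$, where we get $r\leq t'$. If $s\leq t$ holds by~(b) and $r\leq s$ holds by~(c), the normality of $W$ yields $r\leq s'\leq t'$ with $s'\in\ch(s)$ and $t'\in\ch(t)$. In both cases we get $r\leq t$ by~(c). Otherwise both inequalities hold by~(a) or both hold by~(b), and the claim is immediate.

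Since supports are finite, $Z=\bigcup_kZ_k$ is a fixed point as required.
\end{proof}

The \emph{support} of a term is given by $\supp(\overline x)=\{x\}$ and $\supp(t)=\bigcup_{r\in\ch(t)}\supp(r)$ for $t=\kappa\tau$. An induction over heights shows
\begin{equation}\label{eq:leaf}
\overline x\leq t\quad\Leftrightarrow\quad x\leq y\text{ for some $y\in\supp(t)$}.
\end{equation}

\begin{lemma}\label{lem:unique}
Let $Z$ and $Z'$ be fixed points of $q$ over $X$ and~$X'$. For each embedding $f:X\to X'$ there is a unique embedding $g:Z\to Z'$ with $g(\overline x)=\overline{f(x)}$ and $g(\kappa\sigma)=\kappa(W(g)(\sigma))$. It preserves and reflects~$\preceq$. Its range consists of the terms whose support lies in the range of~$f$.
\end{lemma}
\begin{proof}
Suppose that $g$ is an embedding on the terms of height below~$k$. The two equations determine a unique extension to the terms of height~$k$, and this extension is injective. For $s,t$ of height at most $k$, a side induction on $h(t)$ shows that $s\preceq t$ is equivalent to $g(s)\preceq g(t)$ and that $s\leq t$ is equivalent to $g(s)\leq g(t)$. Indeed, (F2) and (F3) hold on both sides, while $q$ and the supports are natural. The claim about the range follows by induction over heights in $Z'$, from the corresponding property of~$W$.
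\end{proof}

In particular, the fixed point over $X$ is unique up to isomorphism. We denote it by $\F_q(X)$. The lemma turns $\F_q$ into a dilator, which is normal by~\eqref{eq:leaf} and transitivity.

\begin{definition}
A \emph{path} from $t_0$ to $t_k$ is a sequence $t_0,\dots,t_k$ with $t_{i+1}\in\ch(t_i)$ and $k\geq0$. If there is such a path, $t_k$ is a \emph{descendant} of~$t_0$. An entry $t_i$ is \emph{least} if $t_i\preceq t_j$ holds for all $j\leq k$. A term is \emph{grounded} if every path of its descendants has a least entry. We write $\G_q(X)\subseteq\F_q(X)$ for the suborder of grounded terms.
\end{definition}

The maps from Lemma~\ref{lem:unique} preserve and reflect groundedness. Hence $\G_q$ is a normal dilator as well. We call it the \emph{graded Kruskal derivative} of~$q$. If $V$ is a constant linear order, all terms are grounded.

\begin{example}\label{ex:basic}
(a) For $V=1$, the condition $s\preceq t$ in clause~(c) is void. So $\G_q$ is the Kruskal derivative $\T W$, by \cite[Definition~3.1 and Theorem~3.5]{freund-gap}.

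(b) Let $q:Q\times W\Rightarrow Q$ be the projection onto a partial order~$Q$. For $W=M$, the order $\F_q(\emptyset)$ consists of the trees with labels in $Q$, under gap embeddability. For an ordinal $Q=\nu$ and any $W$, it is the initial $\nu$-Kruskal fixed point from~\cite{freund-kf}.

(c) Let $q$ map the disjoint union of $n$ copies of $M$ to the linear order $n$, by sending the $i$-th copy to~$i$. Write $i\star\sigma$ for the term that corresponds to $\sigma$ in the $i$-th copy. Then $i\star\sigma\leq j\star\tau$ holds if we have $i=j$ and $\sigma\leq\tau$, or else $i\leq j$ and $i\star\sigma\leq r$ for some $r\in\tau$. So $\G_q$ is the dilator $\ot_n$ from \cite[Definition~5.2]{freund-gap}.

(d) Let $q:Y\times M(Y)\to Y$ be the projection, and let $X$ have a single element. The label $b$ of a term $t=b\star\tau$ satisfies $b\preceq t$ and hence $b\leq t$. By induction, $a\star\sigma\preceq b\star\tau$ is thus equivalent to $a\leq b$. So we recover the order~\eqref{eq:example}.
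\end{example}

\section{Iterating the minimal bad sequence argument}\label{sect:wpo}

Our next aim is to show that $\G_q$ preserves well partial orders. The proof uses only the following properties. Paths and least entries are understood as above.

\begin{definition}
Consider a set $Z$ with quasi orders $\leq$ and $\preceq$, with finite sets $\ch(t)\subseteq Z$ for $t\in Z$, and with a height function as in~(F1). We write
\begin{align*}
u\sqsubseteq t\quad&\text{if there is a path from $t$ to $u$ on which $t$ is least},\\
u\tle t\quad&\text{if there is a path from $t$ to $u$ on which $u$ is least}.
\end{align*}
Also, $u\tl t$ abbreviates $u\tle t$ and $u\neq t$. We speak of a \emph{gap structure} if the following holds for all $s,t\in Z$ and $A\subseteq Z$:
\begin{enumerate}[label=(G\arabic*)]
\item If we have $s\preceq t$ and $s\leq r\in\ch(t)$, then we have $s\leq t$.
\item Every path has a least entry.
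\item If $\{u\,|\,u\tl t\text{ for some }t\in A\}$ is a wqo under $\leq$, then $A$ is a wqo under $\preceq$.
\item If $\bigcup_{t\in A}\ch(t)$ is a wqo under $\leq$, then $A$ is a wqo under $\leq$.
\end{enumerate}
\end{definition}

Fix a gap structure. The notions `bad' and `wqo' will refer to $\leq$, unless we mention~$\preceq$. Clearly $\sqsubseteq$ and $\tle$ are transitive.

\begin{lemma}\label{lem:paths}
(a) If $s\leq u$ holds and some path from $t$ to $u$ has all its entries $\succeq s$, then we have $s\leq t$. In particular, $u\tle t$ entails $u\leq t$.

(b) Assume $u\sqsubseteq t$. If we have $v\tle u$ or $v\in\ch(u)$, then we have $v\sqsubseteq t$ or $v\tl t$.
\end{lemma}
\begin{proof}
Part~(a) follows by repeated use of~(G1). For~(b), concatenate the given paths from $t$ to $u$ and from $u$ to $v$. The result has a least entry by~(G2). If this entry lies on the first path, then $t$ is least as well. Otherwise $v$ is least and differs from~$t$.
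\end{proof}

From now on, a \emph{sequence} is a function $f$ from an infinite subset of $\mathbb N$ to~$Z$. It is bad if $f(m)\not\leq f(n)$ for all $m<n$ in its domain. Subsequences are restrictions, and `almost all' means all but finitely many. Note that a bad sequence meets any wqo only finitely often. A \emph{selection} from finite sets $A_n$ is a sequence $f$ with $f(n)\in A_n$ for all $n\in\dom(f)$. Since the $A_n$ are finite, their union is a wqo precisely if there is no bad selection. We use Nash-Williams' argument in the following form.

\begin{lemma}\label{lem:nw}
Consider finite sets $A_n\subseteq Z$ that admit a bad selection. For $u\in A_n$, let $R_n(u)\subseteq A_n$ consist of elements with smaller height than~$u$. Assume that $s\leq v$ entails $s\leq u$ whenever we have $v\in R_n(u)$ and $s\in A_m$ with $m<n$. Then there is a bad selection $e$ such that $\bigcup_{n\in\dom(e)}R_n(e(n))$ is a wqo.
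\end{lemma}
\begin{proof}
Choose the pairs $(n_0,e(n_0)),(n_1,e(n_1)),\dots$ in turn. At each step, minimize the height of $e(n_k)$ subject to the condition that the pairs chosen so far are an initial segment of a bad selection. If the union is no wqo, there is a bad selection $v$ from the sets $R_n(e(n))$. Let $n_k$ be the minimum of its domain. For $j<k$ and $n\in\dom(v)$ we have $e(n_j)\not\leq v(n)$, since we would otherwise get $e(n_j)\leq e(n)$. So $e(n_0),\dots,e(n_{k-1})$ followed by $v$ is a bad selection. This contradicts the choice of~$e(n_k)$.
\end{proof}

The following sequences form the stages of our iteration.

\begin{definition}
A bad sequence $f$ is \emph{tight} if we have $f(m)\preceq f(n)$ for all $m<n$ in its domain and the set $\{u\,|\,u\tl f(n)\text{ for some }n\}$ is a wqo. In this case we put
\[
J(f)=\{s\in Z\,|\,s\preceq f(n)\text{ for some }n\}.
\]
We write $g\sqsubseteq^*f$ if almost all $n\in\dom(g)$ satisfy $n\in\dom(f)$ and $g(n)\sqsubseteq f(n)$.
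\end{definition}

The relation $\sqsubseteq^*$ is transitive. For tight sequences, $g\sqsubseteq^*f$ entails $J(f)\subseteq J(g)$.

\begin{lemma}\label{lem:tighten}
For each bad sequence $r$ there is a tight $g$ with $\dom(g)\subseteq\dom(r)$ and $g(n)\tle r(n)$ for all $n\in\dom(g)$. If $f$ is tight with $r\sqsubseteq^*f$, we also have $g\sqsubseteq^*f$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:nw} with $A_n=\{u\,|\,u\tle r(n)\}$ and $R_n(u)=\{v\,|\,v\tl u\}$. Its assumption holds by Lemma~\ref{lem:paths}(a). Due to (G3), the range of the resulting sequence is a wqo under~$\preceq$. By Ramsey's theorem we find a $\preceq$-increasing subsequence~$g$, which is tight. Now let $f$ be tight with $r\sqsubseteq^*f$. Lemma~\ref{lem:paths}(b) yields $g(n)\sqsubseteq f(n)$ or $g(n)\tl f(n)$ for almost all $n\in\dom(g)$. The second alternative occurs only finitely often, since $g$ is bad and $f$ is tight.
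\end{proof}

We come to the central step.

\begin{lemma}\label{lem:successor}
For each tight $f$ there is a tight $g\sqsubseteq^*f$ with $J(f)\subsetneq J(g)$.
\end{lemma}
\begin{proof}
Consider the finite sets $H_n=\{u\,|\,u\sqsubseteq f(n)\}$ and $A_n=H_n\cap J(f)$. As $f$ is $\preceq$-increasing, we may pass to a subsequence such that
\[
s\preceq f(n)\quad\text{for all $m<n$ in $\dom(f)$ and all $s\in A_m$}.
\]
This does not change $J(f)$. For $u\in A_n$, let $R_n(u)$ consist of the $v\in A_n\setminus\{u\}$ that can be reached from $u$ by a path within~$H_n$. All entries of such a path are~$\succeq f(n)$. So the assumption of Lemma~\ref{lem:nw} follows from Lemma~\ref{lem:paths}(a). Since $f$ itself is a bad selection, we get a bad selection $e$ such that $B=\bigcup_nR_n(e(n))$ is a wqo.

By (G4) there is a bad sequence $r$ with $r(n)\in\ch(e(n))$. Lemma~\ref{lem:paths}(b) yields $r(n)\sqsubseteq f(n)$ or $r(n)\tl f(n)$. As $f$ is tight, we can infer $r\sqsubseteq^*f$. Let $g\sqsubseteq^*f$ be given by Lemma~\ref{lem:tighten}. For almost all $n\in\dom(g)$, both $r(n)$ and $g(n)$ lie in~$H_n$. The path that witnesses $g(n)\tle r(n)$ then has all its entries $\succeq g(n)\succeq f(n)$, so that it stays within~$H_n$. For these $n$ we learn that $g(n)\in J(f)$ entails $g(n)\in R_n(e(n))\subseteq B$. This can happen only finitely often. Hence some $g(n)$ lies in $J(g)\setminus J(f)$.
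\end{proof}

Limit stages are covered by a diagonal argument.

\begin{lemma}\label{lem:limit}
If $f_0,f_1,\dots$ are tight with $f_{k+1}\sqsubseteq^*f_k$, there is a tight $g$ such that $g\sqsubseteq^*f_k$ holds for all~$k$.
\end{lemma}
\begin{proof}
Choose $n_0<n_1<\dots$ such that we have $n_k\in\dom(f_j)$ and $f_k(n_k)\sqsubseteq f_j(n_k)$ for all $j\leq k$. Put $r(n_k)=f_k(n_k)$. For $j<k$ we have $r(n_j)=f_j(n_j)\preceq f_j(n_k)$ and $r(n_k)\sqsubseteq f_j(n_k)$. By Lemma~\ref{lem:paths}(a), an inequality $r(n_j)\leq r(n_k)$ would thus yield $f_j(n_j)\leq f_j(n_k)$. So $r$ is bad. We have $r\sqsubseteq^*f_j$ for all $j$ and can conclude by Lemma~\ref{lem:tighten}.
\end{proof}

\begin{proposition}\label{prop:abstract}
Every gap structure is a wqo under~$\leq$.
\end{proposition}
\begin{proof}
Suppose that there is a bad sequence. The descendants of its entries form a gap structure, so we may assume that $Z$ is countable. By Lemmas~\ref{lem:tighten} to~\ref{lem:limit} and transfinite recursion, we find tight sequences $f_\alpha$ for $\alpha<\omega_1$ with $f_\beta\sqsubseteq^*f_\alpha$ for $\alpha<\beta$ and with $J(f_\alpha)\subsetneq J(f_{\alpha+1})$. The sets $J(f_\alpha)$ form a strictly increasing chain of length $\omega_1$ in the countable set~$Z$, which is impossible.
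\end{proof}

We can now derive our main result.

\begin{theorem}\label{thm:main}
For any grading $q:W\Rightarrow V$ between normal WPO-dilators, the graded Kruskal derivative $\G_q$ is a normal WPO-dilator.
\end{theorem}
\begin{proof}
We show that $\G_q(X)$ is a gap structure when $X$ is a wpo. The children of a grounded term are grounded, and (G1) and (G2) hold by definition.

For (G3), assume that $Y=\{u\,|\,u\tl t\text{ for some }t\in A\}$ is a wpo. Consider $\kappa\tau\in A$ and $r\in\supp(q(\tau))$. Then $r$ is a child of $\kappa\tau$, and (F2) yields $r\preceq\kappa\tau$. So we have $r\in Y$. This shows that $q(\tau)$ lies in the wpo $V(Y)$. Now $q(\sigma)\leq q(\tau)$ entails $\kappa\sigma\preceq\kappa\tau$, and leaves are least under $\preceq$. Hence $A$ is a wqo under~$\preceq$.

For (G4), assume that $Y=\bigcup_{t\in A}\ch(t)$ is a wpo. Then $A$ is contained in the image of the wpo $X\sqcup W(Y)$ under an order preserving map.
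\end{proof}

By Example~\ref{ex:basic}, the theorem contains the uniform Kruskal theorem, the result that $\ot_n$ is a WPO-dilator, and the uniform version of \Kriz's theorem. Note that $\G_q$ can again be used at the place of $W$ or~$V$.

\section{Reconstructing the graded gap condition}\label{sect:reconstruction}

In this section we extend~\eqref{eq:freund} to graded derivatives. Let $q:W\Rightarrow V$ be any grading, and let $p:U\Rightarrow Q$ be a grading with values in a constant partial order~$Q$. We write $Q+V$ for the sum in which $Q$ lies below~$V$. It is a normal dilator, as the elements of $Q$ have empty support. The two gradings combine into
\[
p+q:U\sqcup W\Rightarrow Q+V.
\]
For a normal dilator $S$, we also have a grading $pS:U\circ S\Rightarrow Q$, whose component at $X$ is the component of $p$ at~$S(X)$.

\begin{theorem}\label{thm:reconstruction}
There are natural isomorphisms
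\[
\F_{p+q}\cong\F_q\circ\F_{p\F_q}\qquad\text{and}\qquad\G_{p+q}\cong\G_q\circ\G_{p\G_q}.
\]
In particular, $Q=1$ yields $\G_{p+q}\cong\G_q\circ\T(U\circ\G_q)$.
\end{theorem}
\begin{proof}
Put $Z=\F_{p+q}(X)$. Call a term \emph{high} if it has the form $\kappa\sigma$ with $\sigma\in W(Z)$, and \emph{low} otherwise. Let $Y\subseteq Z$ be the suborder of low terms. For low $s$ and high~$t$, condition~(F2) yields $s\preceq t$ and $t\not\preceq s$, so that we also have $t\not\leq s$.

We first show that $Z$ is a fixed point of $q$ over~$Y$. There is an evident bijection $Y\sqcup W(Z)\to Z$, for which the low terms are the leaves. Declare that $s\preceq't$ holds if $s$ is low, or if both terms are high with $s\preceq t$. For high $s$, the relations $s\preceq't$ and $s\preceq t$ are equivalent, so that (F2) is inherited. Condition~(F3) is inherited when both terms are high. It is immediate when $t$ is low. If $s$ is low and $t$ is high, then $s\leq t$ can only hold by clause~(c), since $U$ and $W$ are incomparable. Here we have both $s\preceq t$ and $s\preceq't$, so that (F3) holds again. Lemma~\ref{lem:unique} now provides an isomorphism $\pi:\F_q(Y)\to Z$ with $\pi(\overline y)=y$.

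Next we show that $Y$ is a fixed point of $p\F_q$ over~$X$. We get a bijection $X\sqcup U(\F_q(Y))\to Y$ by sending $x$ to $\overline x$ and $\sigma$ to $\kappa(U(\pi)(\sigma))$. The new children of a low term are the low terms that occur first on the paths from its old children. So the height function of $Z$ witnesses~(F1). As $Q$ is constant, the restriction of $\preceq$ satisfies~(F2). For $s\in Y$ and $u\in\F_q(Y)$, equivalence~\eqref{eq:leaf} shows that $s\leq\pi(u)$ holds precisely if $s\leq y$ for some $y\in\supp(u)$. In other words, $s$ lies below an old child of a low term precisely if it lies below a new one. Hence (F3) is inherited.

This yields the first isomorphism. It is natural in $X$, since the maps induced on both sides satisfy the recursive equations from Lemma~\ref{lem:unique}.

It remains to compare the grounded terms. If a path in $Z$ has low entries, it has a least entry precisely if there is a least one among these. The low entries form a path in $Y\cong\F_{p\F_q}(X)$, and each path in $Y$ arises in this way. The paths without low entries correspond to the paths in $\F_q(Y)$ that contain no leaf, while a path that contains a leaf always has a least entry. Thus $\pi(u)$ is grounded precisely if
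\begin{itemize}
\item the term $u$ is grounded in $\F_q(Y)$,
\item each $y\in\supp(u)$ is grounded in $Y$ and is built, hereditarily, from $X$ and from the subdilator $U\circ\G_q$ of $U\circ\F_q$.
\end{itemize}
The terms that are built in this way form a fixed point of $p\G_q$ over~$X$. So the two conditions describe $\G_q(\G_{p\G_q}(X))$. The last claim follows by Example~\ref{ex:basic}(a).
\end{proof}

To recover~\eqref{eq:freund}, take $U=M$ and $Q=1$, with $q$ as in Example~\ref{ex:basic}(c). This is the content of \cite[Proposition~6.2 and Theorem~6.5]{freund-gap}, as far as the action on embeddings is concerned.

\section{Partially ordered labels}\label{sect:partial}

We now examine the restriction to grounded terms, for ordinary trees with labels from a fixed partial order~$Q$. A word over $Q$ is called grounded if each of its non-empty factors has a least letter.

\begin{corollary}\label{cor:dt}
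Let $Q$ be a wpo and $k\in\mathbb N$. The trees in which each branch is a concatenation of at most $k$ grounded words form a wpo under gap embeddings. This remains true if the children of each node are linearly ordered and embeddings must respect this order.
\end{corollary}
\begin{proof}
It suffices to treat the ordered case. Write $Z_k$ for the trees in question, so that $Z_0$ is empty. Assume inductively that $Z_k$ is a wpo. By Higman's lemma, $W(Y)=Q\times(Y\sqcup Z_k)^*$ is a normal WPO-dilator, where the star denotes finite sequences. Let $q$ be the projection onto~$Q$. Given a tree in $Z_{k+1}$, consider the nodes~$v$ for which the word from the root to $v$ is grounded. They form an initial subtree, and the subtrees that hang off it lie in~$Z_k$. In this way, the tree is represented by a term in $\G_q(\emptyset)$. By induction over (F3), an inequality between these terms yields a gap embedding. So the claim follows from Theorem~\ref{thm:main}.
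\end{proof}

A word with pairwise comparable letters is grounded, so that we recover the theorem of Dershowitz and Tzameret~\cite{dt}. If $a,b>0$ are incomparable, the words $(a0b0)^n$ are grounded but do not satisfy their condition for any bound.

For a non-empty word $w$, let $S(w)$ consist of a path that is labelled by $w$, starting at the root, and of two leaves that are attached to its last node and carry the same label as that node. An embedding $S(v)\to S(w)$ preserves the branching node. So a gap embedding splits $w$ into $|v|$ consecutive blocks, where each letter in the $i$-th block is greater than or equal to the $i$-th letter of~$v$.

\begin{proposition}\label{prop:sharp}
If a non-empty word $w$ has no least letter, then the trees $S(w^n)$ for $n>0$ do not form a wpo under gap embeddings.
\end{proposition}
\begin{proof}
A factor of $w^n$ with length at least $|w|$ contains all letters of $w$. Hence it has no lower bound among these letters. For a gap embedding $S(w^m)\to S(w^n)$, all blocks must thus be shorter than~$w$. This entails $n<m\cdot|w|$, so that there is a bad subsequence.
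\end{proof}

In particular, Theorem~\ref{thm:main} fails for $\F_q$ already when $V$ is an antichain with two elements. To get a statement about all trees, one can pass to a linear extension $L$ of~$Q$. Let us write $s\leq_Lt$ if there is a gap embedding with respect to~$L$. The next result determines when \Kriz's theorem holds uniformly in~$L$.

\begin{theorem}\label{thm:rado}
The following are equivalent for any partial order~$Q$:
\begin{enumerate}[label=(\roman*)]
\item Each infinite sequence $t_0,t_1,\dots$ of trees with labels in $Q$ admits $i<j$ such that $t_i\leq_Lt_j$ holds for all linear extensions $L$ of~$Q$.
\item The upward closures ${\uparrow}a$ of the finite sets $a\subseteq Q$ form a wpo under~$\supseteq$.
\end{enumerate}
\end{theorem}

By a result of P.~Jan\v{c}ar~\cite{jancar}, statement~(ii) holds precisely if $Q$ is a wpo into which Rado's order does not embed.

\begin{proof}
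Assume that (ii) fails due to a bad sequence ${\uparrow}a_0,{\uparrow}a_1,\dots$. After omitting its first entry, all $a_i$ are non-empty. Let the word $w_i$ enumerate~$a_i$. For $i<j$ we find a $y\in a_j\setminus{\uparrow}a_i$. In some linear extension $L$, this $y$ precedes all elements of~$a_i$. Then we have $S(w_i)\not\leq_LS(w_j)$, so that (i) fails.

Now assume (ii). Aiming at a contradiction, consider trees $t_i$ and linear extensions $L_{ij}$ with $t_i\not\leq_{L_{ij}}t_j$ for all $i<j$. Let $a_i$ be the finite set of labels in~$t_i$. After passing to a subsequence, we may assume that the restriction of $L_{ij}$ to $a_i$ is an order $L_i$ that does not depend on~$j$. In $t_i$ we replace each label $x$ by
\[
U_i(x)={\uparrow}\{x'\in a_i\,|\,x\leq_{L_i}x'\}.
\]
The new labels in a single tree form a chain. So Corollary~\ref{cor:dt}, for the wpo from~(ii), yields a gap embedding between the relabelled versions of some $t_i$ and $t_j$ with $i<j$. Suppose that a node of $t_i$ has label $x$ and that $y$ occurs in its gap. We then have $y\in U_j(y)\subseteq U_i(x)$. Thus there is an $x'$ with $x\leq_{L_i}x'\leq_Qy$, which entails $x\leq_{L_{ij}}y$. So the same embedding witnesses $t_i\leq_{L_{ij}}t_j$.
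\end{proof}

\section{Beyond $\Delta^1_2$-comprehension with bar induction}\label{sect:strength}

Throughout this section, $q:\ot_4\times\ot_4\Rightarrow\ot_4$ is the first projection. Our goal is an order reflecting map from the proof-theoretic ordinal of $\DCA$ into $\G_q(\emptyset)$.

We begin with standard facts about W.~Buchholz's collapsing functions and the associated notation system (see~\cite[Section~4]{buchholz}, \cite[Section~3.4]{pohlers} and \cite[Section~2]{arai}). Let $I$ be the least weakly inaccessible cardinal; as usual, its existence is a convenience in the description of a primitive recursive system of notations. Put $\Omega_0=0$ and $\Omega_\sigma=\aleph_\sigma$ for $\sigma>0$. The letter $\pi$ ranges over $I$ and the cardinals $\Omega_{\sigma+1}<I$. By recursion on $\alpha$, let $C(\alpha,\beta)$ be the closure of $\beta\cup\{0,I\}$ under addition, the Veblen function~$\varphi$, the map $\sigma\mapsto\Omega_\sigma$, and the map $(\pi,\xi)\mapsto\psi_\pi\xi$ for $\xi<\alpha$. Here
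\[
\psi_\pi\alpha=\min\{\beta\,|\,\pi\in C(\alpha,\beta)\text{ and }C(\alpha,\beta)\cap\pi\subseteq\beta\}.
\]
Abbreviate $C_\pi(\alpha)=C(\alpha,\psi_\pi\alpha)$ and $\OT=C(\varepsilon_{I+1},0)\cap\varepsilon_{I+1}$. We use the following:
\begin{enumerate}[label=(O\arabic*)]
\item We have $C_\pi(\alpha)\cap\pi=\psi_\pi\alpha<\pi$, and $\psi_\pi$ is weakly increasing. For $\pi=\Omega_{\sigma+1}$ we have $\Omega_\sigma<\psi_\pi\alpha$, while $\psi_I\alpha$ is a cardinal. Also, $\OT\cap\Omega_1=\psi_{\Omega_1}\varepsilon_{I+1}$.
\item Each $\gamma\in\OT\setminus\{0,I\}$ has a unique normal form of one of these kinds:
\begin{itemize}
\item $\gamma=\xi+\eta$, where $\eta$ is the last summand in the Cantor normal form and $\xi>0$ is the sum of the others,
\item $\gamma=\varphi\xi\eta$ with $\xi,\eta<\gamma$,
\item $\gamma=\Omega_\xi$ with $0<\xi<\gamma$,
\item $\gamma=\psi_\pi\xi$ with $\xi\in C_\pi(\xi)$.
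\end{itemize}
The \emph{components} of $\gamma$ are the displayed ordinals $\xi$ and $\eta$, together with $\Omega_\sigma$ in the case of $\gamma=\psi_{\Omega_{\sigma+1}}\xi$. They lie in $\OT$, and the passage to components is well-founded.
\item If $\gamma\in\OT\cap C_\pi(\alpha)$ satisfies $\gamma\geq\psi_\pi\alpha$, then its components lie in $C_\pi(\alpha)$. If this $\gamma$ has normal form $\psi_{\pi'}\xi$, we also have $\xi<\alpha$.
\item If $\DCA$ proves that a primitive recursive well order is well-founded, then its order type is below $\psi_{\Omega_1}\varepsilon_{I+1}$ (G.~J\"ager and W.~Pohlers~\cite{jaeger-pohlers}; see~\cite{buchholz,pohlers} for the present notation).
\end{enumerate}

Put $N=\OT\cap I$. For $\gamma\in N$, let $|\gamma|$ be the largest $\Omega_\sigma\leq\gamma$. It is equal to $\gamma$ or to an iterated component of~$\gamma$, which is reached via components $\gamma'$ with $|\gamma'|=|\gamma|$. We describe ordinals by trees in $\ot_4(N)$, where $N$ has its usual order. The elements of the support of such a tree will be called its \emph{parameters}. For $\xi\in\OT$ we put
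\[
e(\xi)=\begin{cases}
\overline\xi&\text{if $\xi<I$},\\
0\star[\,]&\text{if $\xi=I$},\\
0\star[e(\xi_1),\dots,e(\xi_n)]&\text{if $\xi=\omega^{\xi_1}+\dots+\omega^{\xi_n}>I$ in Cantor normal form}.
\end{cases}
\]
Then $e(\xi)\leq e(\eta)$ entails $\xi\leq\eta$, by induction on $\eta$. Indeed, if both ordinals exceed~$I$, then the exponents of $\xi$ are injectively dominated by those of~$\eta$, or $\xi$ is bounded by one of the latter. The other cases are immediate. By (O3), an ordinal $\xi\in\OT$ lies in $C_\pi(\alpha)$ precisely if all parameters of $e(\xi)$ do.

For $\gamma\in N$ and for uncountable cardinals $\mu\in N$, we use normal forms to define
\[
a(\gamma)=\begin{cases}
0\star[\,]&\text{if $\gamma=|\gamma|$},\\
1\star[\,\overline\xi,0\star[\,\overline\eta\,]\,]&\text{if $\gamma=\xi+\eta$},\\
2\star[\,\overline\xi,0\star[\,\overline\eta\,]\,]&\text{if $\gamma=\varphi\xi\eta$},\\
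3\star[e(\xi)]&\text{if $\gamma=\psi_\pi\xi$, $\pi<I$},
\end{cases}
\qquad
c(\mu)=\begin{cases}
1\star[\,\overline\xi\,]&\text{if $\mu=\Omega_\xi$},\\
2\star[e(\xi)]&\text{if $\mu=\psi_I\xi$}.
\end{cases}
\]
The parameters of $c(\mu)$ are smaller than $\mu$. For $\mu=\psi_I\xi$ this is because they lie in $C_I(\xi)\cap I$. Only the roots of our trees have positive labels. So $c(\mu)\leq c(\nu)$ entails that $\mu$ and $\nu$ have the same kind of normal form, and that the argument $\xi$ for $\mu$ is at most the one for~$\nu$. The same holds for $a(\gamma)\leq a(\delta)$ with $\gamma\neq|\gamma|$, for each of the displayed arguments.

The \emph{children} of $\gamma\in N$ are the parameters of $a(\gamma)$ and, if $|\gamma|>0$, those of $c(|\gamma|)$. They are iterated components of~$\gamma$. Let $\rho(\gamma)\in\mathbb N$ be the length of a longest path from~$\gamma$. We have $\rho(|\gamma|)\leq\rho(\gamma)$, as each child of $|\gamma|$ is a child of~$\gamma$. Write $\delta\tle\gamma$ if there is a path from $\gamma$ to $\delta$ on which $|\cdot|$ attains its minimum at~$\delta$, and put
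\[
\cl(\gamma)=\{|\delta|\,:\,\delta\tle\gamma\}\setminus\{0\}.
\]
Each $\mu\in\cl(\gamma)$ satisfies $\mu\leq|\gamma|$ and $\rho(\mu)\leq\rho(\gamma)$.

\begin{lemma}\label{lem:hull}
Consider $B=C_\pi(\alpha)$ with $\pi<I$, and let $\delta\in B\cap N$. Then $B$ contains $|\delta|$, the parameters of $c(|\delta|)$ if $|\delta|>0$, and all elements of $\cl(\delta)$. If we have $\delta\geq\pi$, it also contains the parameters of $a(\delta)$.
\end{lemma}
\begin{proof}
For $\delta<\pi$, the ordinals in question are at most $\delta<\psi_\pi\alpha$. For $\delta\geq\pi$, the claims about $|\delta|$ and about parameters follow from~(O3). Now consider $\delta'\tle\delta$. If we have $|\delta'|<\pi$, then (O1) yields $|\delta'|<\psi_\pi\alpha$. Otherwise, the entire path from $\delta$ to~$\delta'$ lies at or above~$\pi$. Hence it stays in~$B$, and we get $|\delta'|\in B$.
\end{proof}

One would like to represent $\gamma$ by a term with label $c(|\gamma|)$ and argument $a(\gamma)$. However, the trees $c(\mu)$ need not be comparable, so that this term may not be grounded. We will therefore let the label include all smaller cardinals that are relevant at the given position.

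\begin{definition}
A \emph{context} is a finite set $\Gamma\subseteq N$ of uncountable cardinals such that $\cl(\delta)\subseteq\Gamma$ holds for each parameter $\delta$ of any $c(\mu)$ with $\mu\in\Gamma$. A \emph{pair} $(\gamma,\Gamma)$ consists of $\gamma\in N$ and a context with $\cl(\gamma)\subseteq\Gamma\subseteq[0,|\gamma|]$. For $\delta\in N$ we set
\[
\Gamma_\delta=(\Gamma\cap[0,|\delta|])\cup\cl(\delta).
\]
The \emph{successors} of $(\gamma,\Gamma)$ are the $(\delta,\Gamma_\delta)$ for which $\delta$ is a parameter of $a(\gamma)$ or of some $c(\mu)$ with $\mu\in\Gamma$.
\end{definition}

Each $\cl(\gamma)$ is a context, since $\tle$ is transitive and since the parameters $\delta$ of $c(|\gamma'|)$ satisfy $\delta\tle\gamma'$. Unions and initial segments of contexts are contexts. Hence successors are pairs. If $\delta$ is a parameter of $c(\mu)$ with $\mu\in\Gamma$, we have
\begin{equation}\label{eq:context}
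\Gamma_\delta=\Gamma\cap[0,|\delta|]\subseteq\Gamma\cap[0,\mu).
\end{equation}

The passage to successors is well-founded. To see this, assign to $(\gamma,\Gamma)$ the natural sum of $\omega^{\rho(\gamma)}$ and the $\omega^{\rho(\mu)}$ for $\mu\in\Gamma$. If $\delta$ is a parameter of $a(\gamma)$, the summand $\omega^{\rho(\gamma)}$ is replaced by finitely many smaller powers. If it is a parameter of $c(\mu)$, then \eqref{eq:context} shows that $\omega^{\rho(\mu)}$ disappears, while the only new summand is $\omega^{\rho(\delta)}<\omega^{\rho(\mu)}$. So the following recursion is justified.

\begin{definition}
For each pair we define a term in $\F_q(\emptyset)$ by
\[
\langle\gamma,\Gamma\rangle=\kappa\big(\ell(\Gamma),a(\gamma)^\Gamma\big)\qquad\text{with}\qquad\ell(\Gamma)=0\star[\,c(\mu)^\Gamma\,|\,\mu\in\Gamma\,].
\]
Here $v^\Gamma$ results from the tree $v$ if each parameter $\delta$ is replaced by $\langle\delta,\Gamma_\delta\rangle$.
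\end{definition}

Note that the children of $\langle\gamma,\Gamma\rangle$ are the terms of the successors of $(\gamma,\Gamma)$.

\begin{lemma}\label{lem:grounded}
Each term $\langle\gamma,\Gamma\rangle$ is grounded.
\end{lemma}
\begin{proof}
If $\Gamma$ is an initial segment of $\Delta$, then \eqref{eq:context} yields $c(\mu)^\Gamma=c(\mu)^\Delta$ for $\mu\in\Gamma$. We get $\ell(\Gamma)\leq\ell(\Delta)$ and hence $\langle\gamma,\Gamma\rangle\preceq\langle\delta,\Delta\rangle$ for any pairs with these contexts.

Let $(\delta,\Gamma_\delta)$ be a successor of $(\gamma,\Gamma)$. We claim that $\Gamma$ and $\Gamma_\delta$ have the same elements up to $\min\{|\gamma|,|\delta|\}$. In view of~\eqref{eq:context} we may assume that $\delta$ is a parameter of~$a(\gamma)$. It suffices to observe that $\delta'\tle\delta$ and $|\delta'|\leq|\gamma|$ entail $\delta'\tle\gamma$, so that $|\delta'|$ lies in $\Gamma\cup\{0\}$.

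Any path of descendants of $\langle\gamma,\Gamma\rangle$ comes from pairs $(\gamma_0,\Gamma_0),\dots,(\gamma_k,\Gamma_k)$, each a successor of the previous one. Choose $j$ with minimal $|\gamma_j|$. By the claim, all $\Gamma_i$ agree up to $|\gamma_j|$. So $\Gamma_j$ is an initial segment of each $\Gamma_i$, and the $j$-th entry is least.
\end{proof}

To show that our representation reflects the order, we need to prove at the same time that it reflects membership in the sets $C_\pi(\alpha)$.

\begin{proposition}\label{prop:reflect}
The following holds for all terms $s=\langle\gamma,\Gamma\rangle$ and $t=\langle\delta,\Delta\rangle$ and for all sets $B=C_\pi(\alpha)$ with $\pi<I$:
\begin{enumerate}[label=(\roman*)]
\item From $s\preceq t$ we get $|\gamma|\leq|\delta|$. Given $\Delta\subseteq B$, we also get $|\gamma|\in B$.
\item From $s\leq t$ we get $\gamma\leq\delta$. Given $\Delta\cup\{\delta\}\subseteq B$, we also get $\gamma\in B$.
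\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $h(s)+h(t)$, for all $B$ at once. Let $v$ be $a(\gamma)$ or some $c(\mu)$ with $\mu\in\Gamma$. Similarly, let $w$ be $a(\delta)$ or some $c(\nu)$ with $\nu\in\Delta$. The induction hypothesis has the following consequence:
\begin{itemize}
\item[$(*)$] From $v^\Gamma\leq w^\Delta$ we get $v\leq w$. If $B$ contains $\Delta$ and the parameters of~$w$, it also contains the parameters of~$v$.
\end{itemize}
For the second part, note that each parameter $\gamma'$ of $v$ admits a parameter $\delta'$ of~$w$ with $\langle\gamma',\Gamma_{\gamma'}\rangle\leq\langle\delta',\Delta_{\delta'}\rangle$, by normality. Here $\Delta_{\delta'}\subseteq B$ holds by Lemma~\ref{lem:hull}.

(i) We may assume that $\mu=|\gamma|$ is positive and thus lies in~$\Gamma$. Suppose first that $s\preceq\langle\delta',\Delta_{\delta'}\rangle$ holds for a parameter $\delta'$ of some $c(\nu)$ with $\nu\in\Delta$. We have $|\delta'|<|\delta|$ and $\Delta_{\delta'}\subseteq\Delta$, so that both claims follow inductively. Otherwise, (F2) yields $\ell(\Gamma)\leq\ell(\Delta)$. The nodes of $\ell(\Delta)$ with positive label are the roots of the trees $c(\nu)^\Delta$. Hence we have $c(\mu)^\Gamma\leq c(\nu)^\Delta$ for some $\nu\in\Delta$. By $(*)$ we get $c(\mu)\leq c(\nu)$ and thus $\mu\leq\nu\leq|\delta|$.

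Now assume $\Delta\subseteq B$. For $\nu<\pi$ we get $\mu\leq\nu<\psi_\pi\alpha$. So let $\nu\geq\pi$. The parameters of $c(\mu)$ lie in $B$, by Lemma~\ref{lem:hull} and~$(*)$. For $\mu=\Omega_\xi$ this yields $\mu\in B$. For $\mu=\psi_I\xi$ it yields $\xi\in B$. In this case we have $\nu=\psi_I\xi'$ with $\xi\leq\xi'$, and $\xi'<\alpha$ holds by~(O3). Again we get $\mu\in B$.

(ii) Since $s\leq t$ entails $s\preceq t$, we know $|\gamma|\leq|\delta|$ from~(i). Let us derive $\gamma\leq\delta$. Suppose that $s\leq t$ holds by clause~(b) of~(F3), so that $(*)$ yields $a(\gamma)\leq a(\delta)$. We may assume $\gamma\neq|\gamma|=|\delta|$. Then $\gamma$ and $\delta$ have the same kind of normal form, with the same index in the case of~$\psi$. We get $\gamma\leq\delta$ because addition, $\varphi$ and the $\psi$-functions are weakly increasing.

Suppose next that clause~(c) applies, with $s\leq\langle\delta',\Delta_{\delta'}\rangle$ for a successor of $(\delta,\Delta)$. Inductively we have $\gamma\leq\delta'$, so we may assume $\delta'>\delta$. This is only possible if $\delta$ has a normal form $\psi_{\pi'}\xi$ with $\pi'<I$ and $\delta'$ is a parameter of~$e(\xi)$. The set $B'=C_{\pi'}(\xi)$ contains $\xi$ and hence~$\delta'$. It contains $\Delta\subseteq\delta$ and hence $\Delta_{\delta'}$, by Lemma~\ref{lem:hull}. So the induction hypothesis for $B'$ yields $\gamma\in B'$. From $|\gamma|\leq|\delta|$ we get $\gamma<\pi'$ and thus $\gamma<\psi_{\pi'}\xi=\delta$.

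Finally, assume $\Delta\cup\{\delta\}\subseteq B$. For $\delta<\pi$ we get $\gamma\leq\delta<\psi_\pi\alpha$. So let $\delta\geq\pi$. By Lemma~\ref{lem:hull}, each successor $(\delta',\Delta_{\delta'})$ of $(\delta,\Delta)$ satisfies $\Delta_{\delta'}\cup\{\delta'\}\subseteq B$. In case~(c) we can thus conclude inductively. In case~(b), part~(i) yields $|\gamma|\in B$, and $(*)$ shows that the parameters of $a(\gamma)$ lie in~$B$. This suffices unless $\gamma$ has a normal form $\psi_{\Omega_{\sigma+1}}\xi$. In that case we have $\xi\in B$ and $\Omega_\sigma\in B$. The latter entails $\sigma\in B$ by~(O3), and hence $\Omega_{\sigma+1}\in B$. Due to $a(\gamma)\leq a(\delta)$, the normal form of $\delta$ is $\psi_{\pi'}\xi'$ with $\xi\leq\xi'$, where (O3) ensures $\xi'<\alpha$. So we obtain $\gamma\in B$.
\end{proof}

We can now draw the promised conclusion.

\begin{theorem}\label{thm:independence}
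For the projection $q:\ot_4\times\ot_4\Rightarrow\ot_4$, the order $\G_q(\emptyset)$ is a wpo with maximal order type at least $\psi_{\Omega_1}\varepsilon_{I+1}$. The theory $\DCA$ does not prove that it is a wpo.
\end{theorem}
\begin{proof}
Two applications of Theorem~\ref{thm:main} show that $\ot_4$ is a WPO-dilator and that $\G_q(\emptyset)$ is a wpo. Each $\gamma<\psi_{\Omega_1}\varepsilon_{I+1}$ lies in $N$ and has $\cl(\gamma)=\emptyset$. By Lemma~\ref{lem:grounded} and Proposition~\ref{prop:reflect}, the map $\gamma\mapsto\langle\gamma,\emptyset\rangle$ has values in $\G_q(\emptyset)$ and reflects the order. It sends descending sequences to bad ones. So the tree of finite bad sequences in $\G_q(\emptyset)$ has rank at least $\psi_{\Omega_1}\varepsilon_{I+1}$, and this rank is the maximal order type.

The terms, the two orders and groundedness are primitive recursive, by (F2) and~(F3). Hence the same holds for the Kleene--Brouwer order on the tree of bad sequences, whose order type is at least the rank. If $\DCA$ proved that $\G_q(\emptyset)$ is a wpo, it would prove that this order is well-founded, against~(O4).
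\end{proof}

\begin{thebibliography}{99}

\bibitem{arai} T.~Arai, \emph{Cut-elimination for SBL}, The Legacy of Kurt Sch\"utte (R.~Kahle and M.~Rathjen, eds.), Springer, 2020; arXiv:1606.04194.

\bibitem{buchholz} W.~Buchholz, \emph{A simplified version of local predicativity}, Proof Theory (P.~Aczel, H.~Simmons and S.~Wainer, eds.), Cambridge University Press, 1992, pp.~115--147.

\bibitem{dt} N.~Dershowitz and I.~Tzameret, \emph{Gap embedding for well-quasi-orderings}, Electronic Notes in Theoretical Computer Science \textbf{84} (2003), 80--90.

\bibitem{freund-gap} A.~Freund, \emph{From Kruskal's theorem to Friedman's gap condition}, Mathematical Structures in Computer Science \textbf{30} (2020), 952--975; arXiv:2003.02714.

\bibitem{freund-kf} A.~Freund, \emph{Reverse mathematics of a uniform Kruskal-Friedman theorem}, 2021, arXiv:2112.08727.

\bibitem{frw} A.~Freund, M.~Rathjen and A.~Weiermann, \emph{Minimal bad sequences are necessary for a uniform Kruskal theorem}, Advances in Mathematics \textbf{400} (2022), article 108265.

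\bibitem{gordeev} L.~Gordeev, \emph{Generalizations of the Kruskal-Friedman theorems}, Journal of Symbolic Logic \textbf{55} (1990), 157--181.

\bibitem{hasegawa} R.~Hasegawa, \emph{An analysis of divisibility orderings and recursive path orderings}, Advances in Computing Science (ASIAN'97), Lecture Notes in Computer Science 1345, Springer, 1997, pp.~283--296.

\bibitem{jaeger-pohlers} G.~J\"ager and W.~Pohlers, \emph{Eine beweistheoretische Untersuchung von $(\Delta^1_2\text{-CA})+(\text{BI})$ und verwandter Systeme}, Sitzungsberichte der Bayerischen Akademie der Wissenschaften, Mathematisch-Naturwissenschaftliche Klasse (1982), 1--28.

\bibitem{jancar} P.~Jan\v{c}ar, \emph{A note on well quasi-orderings for powersets}, Information Processing Letters \textbf{72} (1999), 155--160.

\bibitem{kriz} I.~\Kriz, \emph{Well-quasiordering finite trees with gap-condition. Proof of Harvey Friedman's conjecture}, Annals of Mathematics \textbf{130} (1989), 215--226.

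\bibitem{kruskal} J.~Kruskal, \emph{Well-quasi-ordering, the tree theorem, and Vazsonyi's conjecture}, Transactions of the American Mathematical Society \textbf{95} (1960), 210--225.

\bibitem{nash-williams} C.~St.~J.~A.~Nash-Williams, \emph{On well-quasi-ordering finite trees}, Proceedings of the Cambridge Philosophical Society \textbf{59} (1963), 833--835.

\bibitem{pohlers} W.~Pohlers, \emph{Subsystems of set theory and second order number theory}, Handbook of Proof Theory (S.~Buss, ed.), Elsevier, 1998, pp.~209--335.

\bibitem{simpson85} S.~Simpson, \emph{Nonprovability of certain combinatorial properties of finite trees}, Harvey Friedman's Research on the Foundations of Mathematics, North-Holland, 1985, pp.~87--117.

\bibitem{simpson09} S.~Simpson, \emph{Subsystems of Second Order Arithmetic}, second edition, Cambridge University Press, 2009.

\end{thebibliography}

\end{document}
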